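\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cT{\mathcal{T}}
\newcommand\fra{\mathfrak{a}}
\newcommand\frb{\mathfrak{b}}
\newcommand\frc{\mathfrak{c}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Wong--Zakai rates by a change of variables]
{Rate of convergence of Wong--Zakai approximations for stochastic PDEs by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gy\"ongy and Stinga proved that Wong--Zakai approximations of linear parabolic
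stochastic PDEs converge almost surely at essentially the rate at which the
driving processes and their areas converge. We give a short proof, based on an
explicit change of variables close to the identity. It needs no a priori estimate
for the approximations, and it treats non-degenerate and degenerate equations with
random, time dependent coefficients in one argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a $d_1$-dimensional Wiener process, and let $W_n$, $n\ge1$, be continuous
adapted processes of finite variation which approach it. On $[0,T]\times\bR^d$ we
compare the solution of
\begin{equation}\label{eqn}
du_n=(L_nu_n+f_n)\,dt+(M_n^ku_n+g_n^k)\,dW_n^k,\qquad u_n(0)=u_{n0},
\end{equation}
with the solution of the Stratonovich equation
\begin{equation}\label{eq}
du=(Lu+f)\,dt+(M^ku+g^k)\circ dW^k,\qquad u(0)=u_0 .
\end{equation}
Here
$$
L=a^{ij}D_{ij}+a^iD_i+a,\qquad M^k=b^{ik}D_i+c^k,
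$$
the operators $L_n$, $M_n^k$ have the same form, and all coefficients and free terms
depend on $(\omega,t,x)$. Repeated indices other than $n$ are summed.

General theorems on the convergence of $u_n$ to $u$ are due to Gy\"ongy \cite{G}.
Suppose that $W_n$ and its area converge almost surely with order $\gamma$.
Gy\"ongy and Shmatkov \cite{GSh} obtained for $u_n$ every order below $\gamma/2$.
Gy\"ongy and Stinga \cite{GSt} improved this to every order below $\gamma$ and
included degenerate equations. Related work includes the method of characteristics
\cite{BF}, stability theorems for rough PDEs \cite{FO,HH}, and results for semilinear
equations \cite{NT,Y}. We know of no other proof of the results of \cite{GSt}.

Put $X_n=W-W_n$. The proof in \cite{GSt} corrects $u_n$ by the term
$X_n^k(M_n^ku_n+g_n^k)$, and then by further terms containing second derivatives of
$u_n$. The remainders involve derivatives of $u_n$ of higher order than the norm in
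which the error is measured. These derivatives are controlled by separate growth
theorems, which rest on inequalities for products of up to three first order operators.

Our starting point is that $u_n+X_n^kM_n^ku_n$ is the first order Taylor polynomial,
in $X_n$, of
\begin{equation}\label{idea}
v_n(t,x)=\big(1+X_n^kc_n^k(t,x)\big)\,u_n\big(t,\,x+X_n^kb_n^k(t,x)\big),
\qquad b_n^k=(b_n^{ik})_{i=1}^d ,
\end{equation}
and that it is better not to expand. Unlike its Taylor polynomial, the map
$u_n\mapsto v_n$ loses no derivatives. It takes differential operators to differential
operators of the same order, and it preserves parabolicity. One application of It\^o's
formula turns \eqref{eqn} into an It\^o equation close to \eqref{eq}, with one extra
first order term. That term is removed by a corrector built from the limit $u$, and
the usual energy estimate ends the proof. Thus the growth theorems and the inequalities
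behind them are not needed, and the four convergence theorems of \cite{GSt} come out
together. We also need no bounds on $u_{n0}$ and $f_n$ in higher norms, and no smooth
square root of $(a_n^{ij})$.

Transforming the noise away is an old idea; see Doss \cite{D}, Sussmann \cite{Su} and
Kunita \cite{K}, and \cite{BF,FO} for its use in approximating SPDEs. Those works use
the flow generated by the noise. The map \eqref{idea} only compensates for the
difference of the two noises, so it is explicit and close to the identity uniformly
in $x$. Integration by parts against $W-W_n$ goes back to Mackevi\v{c}ius \cite{M} and
Gy\"ongy \cite{G}. The process $S_n$ below comes from \cite{GSh,GSt}, and correctors of
the form $S_n$ times a function of $u$ appear in \cite{GSt} and \cite{Y}.
Theorem \ref{thm stab} is a version of the stability theorems in \cite[Section~5]{GSt},
for which we give a short direct proof. No result of \cite{GSt} is used in proving
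Theorem \ref{thm main}.

We end with notation. The filtration $(\cF_t)$ satisfies the usual conditions, and $W$
is a Wiener process with respect to it. Coefficients and free terms are predictable
(jointly with Borel in $x$), and initial values are $\cF_0$-measurable. We write
$|\cdot|_\nu$ and $(\cdot,\cdot)_\nu$ for the norm and the inner product in the Sobolev
space $H^\nu=W^\nu_2(\bR^d)$, with $(\cdot,\cdot)=(\cdot,\cdot)_0$. The product
$(\cdot,\cdot)_m$ is extended to the duality between $H^{m+1}$ and $H^{m-1}$.
For a process $\phi$ we put
$$
|\phi|_{\infty,\nu}=\sup_{t\le T}|\phi(t)|_\nu,\qquad
|\phi|_{2,\nu}^2=\int_0^T|\phi(t)|_\nu^2\,dt .
$$
By $C^\nu$ we mean $W^\nu_\infty(\bR^d)$. The $C^\nu$ norm of a differential operator is
the largest $C^\nu$ norm of its coefficients. The variation of a process $q$ on $[0,t]$,
summed over its components, is $\|q\|(t)$. Constants $C$ do not depend on $n,\omega,t$.
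The relation $\xi_n=O(\eta_n)$ means that $\sup_n|\xi_n|/\eta_n<\infty$ almost surely,
and $\xi_n=o(\ln n)$ means that $\xi_n/\ln n\to0$ almost surely.

\section{Formulation of the result}

Fix an integer $m\ge0$ and numbers $\gamma>0$, $K\geq0$. Call a sequence of random variables
\emph{small} if it is $O(n^{-\kappa})$ for every $\kappa<\gamma$, and \emph{tame} if it
is $O(n^\varepsilon)$ for every $\varepsilon>0$. The product of a small and a tame
sequence is small. The indices $k,l,p$ run over $1,\dots,d_1$, and $r$ runs over
$0,\dots,d_1$. Let
$$
A^{kl}(t)=\tfrac12\int_0^t(W^k\,dW^l-W^l\,dW^k),
$$
let $A_n$ be defined in the same way from $W_n$, and set
$$
B_n^{kl}(t)=\int_0^tX_n^k\,dW_n^l,\qquad
S_n^{kl}(t)=B_n^{kl}(t)-\tfrac12\delta_{kl}t .
$$

\begin{assumption}\label{A1}
The sequences $\sup_{t\le T}|X_n|$ and $\sup_{t\le T}|A-A_n|$ are small, and
$\|B_n\|(T)=o(\ln n)$.
\end{assumption}

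\begin{assumption}\label{A2}
There is $\lambda\ge0$ such that, for all $n$ and almost all $(\omega,t,x)$, we have
$a_n^{ij}\xi^i\xi^j\ge\lambda|\xi|^2$ for all $\xi\in\bR^d$.
\end{assumption}

The two cases are handled together by putting
$$
s=m\quad\text{if }\lambda>0,\qquad s=m+1\quad\text{if }\lambda=0 .
$$
Write $\ba=(a^{ij},a^i,a)$, $\bb=(b^{ik},c^k)$ and $h=(\bb,g)$, and similarly
$\ba_n$, $\bb_n$, $h_n$.

\begin{assumption}\label{A3}
There are predictable $h_n^{(r)}=(\bb_n^{(r)},g_n^{(r)})$,
$h^{(r)}=(\bb^{(r)},g^{(r)})$ and $h^{(lr)}=(\bb^{(lr)},g^{(lr)})$ such that, when tested
against functions from $C_0^\infty(\bR^d)$,
\begin{gather*}
dh_n=h_n^{(0)}\,dt+h_n^{(l)}\,dW_n^l,\qquad
dh=h^{(0)}\,dt+h^{(l)}\,dW^l,\\
dh^{(l)}=h^{(l0)}\,dt+h^{(lp)}\,dW^p .
\end{gather*}
\end{assumption}

If $h_n$ and $h$ do not depend on $t$, then all processes with bracketed superscripts
are zero. In general we put $M^{k(r)}=b^{ik(r)}D_i+c^{k(r)}$ and define $M_n^{k(r)}$
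likewise. Equation \eqref{eq} stands for the It\^o equation
\begin{equation}\label{ito}
du=(\cL u+F)\,dt+(M^ku+g^k)\,dW^k,
\end{equation}
where
$$
\cL=L+\tfrac12\big(M^kM^k+M^{k(k)}\big),\qquad
F=f+\tfrac12\big(M^kg^k+g^{k(k)}\big).
$$

\begin{assumption}\label{A4}
(i) For all $n,\omega,t$, the norms of $\ba_n,\bb_n,\ba,\bb$ in $C^{m+4}$, of
$\bb_n^{(r)},\bb^{(l)}$ in $C^{m+3}$, and of $\bb^{(0)},\bb^{(lr)}$ in $C^{s+1}$ are at
most $K$.

(ii) The following are almost surely finite:
\begin{gather*}
|u_{n0}|_{s+2},\quad |u_0|_{s+2},\quad |f_n|_{2,s+2},\quad |f|_{2,s+2},\\
|g|_{\infty,s+3},\quad |g^{(l)}|_{\infty,s+2},\quad
|g^{(0)}|_{\infty,m+1},\quad |g^{(lr)}|_{\infty,m+1}.
\end{gather*}

(iii) The sequences $|g_n|_{\infty,s+2}$ and $|g_n^{(0)}|_{2,m}$ are tame.
\end{assumption}

\begin{assumption}\label{A5}
The following sequences are small:
\begin{gather*}
\sup_{t\le T}|\ba_n-\ba|_{C^{(s-1)\vee0}},\quad
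\sup_{t\le T}|\bb_n-\bb|_{C^{m+1}},\quad
\sup_{t\le T}|\bb_n^{(l)}-\bb^{(l)}|_{C^m},\\
|u_{n0}-u_0|_m,\quad |f_n-f|_{2,s-1},\quad
|g_n-g|_{\infty,m+1},\quad |g_n^{(l)}-g^{(l)}|_{\infty,m}.
\end{gather*}
\end{assumption}

\begin{thm}\label{thm main}
Under Assumptions \ref{A1}--\ref{A5}, problems \eqref{eqn} and \eqref{eq} have unique
solutions, and for every $\kappa<\gamma$
$$
\sup_{t\le T}|u_n(t)-u(t)|_m^2+\lambda\int_0^T|u_n(t)-u(t)|_{m+1}^2\,dt=O(n^{-2\kappa}).
$$
\end{thm}

\begin{rem}\label{rem compare}
Theorem \ref{thm main} contains the main result of \cite{GSt}, Theorem 2.2, and its
degenerate and time dependent versions, Theorems 2.4--2.6 (we use the numbering of the
arXiv version). The printed hypotheses have to be read with the following corrections.

(a) Smallness of $|u_{n0}-u_0|_m$ is not listed there. It is necessary, being the
conclusion at $t=0$.

(b) There are three misprints. In Assumption 2.8 the bound for $|f_n-f|_{2,m}^2$ should be
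$O(n^{-2\gamma})$, as the equation $du_n=f_n\,dt$ shows. In Assumption 2.9 the limit $h$
should be driven by $W$. In Assumption 2.13 the subscript $n$ is missing from the
displayed bounds.

(c) In Theorem 2.6, where $\lambda=0$ and $g_n$ depends on $t$, the convergence of $g_n$
must be uniform in $t$, and not only in $L_2(0,T)$. The proof in \cite{GSt} uses this,
and Remark \ref{rem ex} shows that the statement is false otherwise.

The hypotheses of \cite{GSt} then include all of ours, except for some of the regularity
of the limits, which follows from them. Indeed, the bounds for $\ba,\bb,\bb^{(l)}$ are
inherited under uniform convergence. For the data, \cite{GSt} assumes that
$$
|u_{n0}|_{s+3},\quad |f_n|_{2,s+3},\quad |g_n|_{\infty,s+4},\quad |g_n^{(l)}|_{\infty,s+3}
$$
are tame. Interpolation between the norms of $H^m$ and $H^{s+3}$ gives
$|u_{2n,0}-u_{n0}|_{s+2}=O(n^{-\delta})$ for some $\delta>0$. Summing over
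$n=1,2,4,\dots$ we get $u_0\in H^{s+2}$. The same argument gives the bounds for $f$, $g$
and $g^{(l)}$ in Assumption \ref{A4}\,(ii).
\end{rem}

\begin{rem}\label{rem ex}
This example serves only to justify (c). Let $d_1=2$, $\gamma=1/2$ and
$0\neq\phi\in C_0^\infty(\bR^d)$, and consider
$$
du_n=u_n\,dW_n^1+e_n(t)\phi\,dW_n^2,\qquad u_n(0)=0,
$$
with $g=0$ and $u=0$. Start from the delayed polygonal approximations of
\cite[Section~2]{GSt}, which satisfy Assumption \ref{A1} and vanish on $[0,T/n]$. For
large $n$, let $W_n$ instead perform the following loop $n$ times during $[0,n^{-10}]$,
each of the four stages beginning and ending at the origin.
\begin{enumerate}
\item Oscillate along the first axis with amplitude at most $n^{-2}$ and total length $n$,
while $de_n=n^{-1}|dW_n^1|$ raises $e_n$ from $0$ to $1$.
\item Go $n$ times anticlockwise round the square $[0,1/n]^2$, keeping $e_n=1$.
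\item Repeat (1) with $de_n=-n^{-1}|dW_n^1|$.
\item Go $n$ times clockwise round the square, keeping $e_n=0$.
\end{enumerate}
Afterwards let $e_n=0$. On $[0,n^{-10}]$ we have $|W_n|+|A_n|=O(1/n)$ and
$\|B_n\|=O(1)$, and $W_n$, $A_n$ return to zero. So Assumption \ref{A1} still holds.
Moreover, $|de_n/dW_n^1|\le1/n$ and $\int_0^T e_n^2\,dt\le n^{-10}$. Nevertheless
$$
u_n(n^{-10})=\phi\int_0^{n^{-10}}e^{-W_n^1}e_n\,dW_n^2=n(e^{-1/n}-1)\phi\to-\phi .
$$
\end{rem}

\section{Auxiliaries}

\subsection{Existence and regularity of solutions}

Consider
\begin{equation}\label{gen}
dw=(\fra^{ij}D_{ij}w+\fra^iD_iw+\fra w+F)\,dt+(\frb^{ik}D_iw+\frc^kw+G^k)\,dW^k .
\end{equation}
We may take $(\fra^{ij})$ symmetric. Put $\alpha^{ij}=2\fra^{ij}-\frb^{ik}\frb^{jk}$.
A solution is a predictable process with paths in $L_2(0,T;H^1)$ which satisfies the
equation when tested against functions from $C_0^\infty(\bR^d)$. We quote the standard
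solvability theorem \cite[Theorem~2.1]{GGK}, in its $L_2$ case.

\begin{thm}\label{thm exist}
Let $\nu\ge2$ be an integer and let $\alpha\ge0$ almost everywhere. Suppose that
$\fra^{ij},\fra^i,\fra$ are bounded in $C^\nu$ and $\frb^{ik},\frc^k$ in $C^{\nu+1}$,
uniformly in $(\omega,t)$, and that $|w(0)|_\nu+|F|_{2,\nu}+|G|_{2,\nu+1}<\infty$ almost
surely. Then \eqref{gen} has a unique solution, and it is weakly continuous in $H^\nu$.
\end{thm}

The theorem applies to \eqref{ito} with $\nu=s+2$. It also applies to \eqref{eqn}:
in the new time $t+\|W_n\|(t)$, equation \eqref{eqn} is of the form \eqref{gen} with no
stochastic term. So $u$ and $u_n$ exist and are unique, and almost surely
\begin{equation}\label{reg}
|u|_{\infty,s+2}<\infty,\qquad |u_n|_{\infty,s+2}<\infty .
\end{equation}
No bound in $n$ is claimed here, and none is needed.

\subsection{The energy inequality}

The next lemma is the basic inequality of the $L_2$-theory \cite{KR,GGK}. We include a
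proof. It uses the following inequality of Oleinik \cite{OR} (see also
\cite[Section~4]{GGK}): if $\alpha(x)$ is a non-negative symmetric matrix with
$\alpha\in C^2$, then for all symmetric matrices $V$
\begin{equation}\label{oleinik}
|(D_q\alpha^{ij})V^{ij}|^2\le C\alpha^{ij}V^{ie}V^{je},\qquad q=1,\dots,d,
\end{equation}
where $C$ depends only on $d$ and $|\alpha|_{C^2}$.

\begin{lem}\label{lem energy}
Let $\mathcal A=\fra^{ij}D_{ij}+\fra^iD_i+\fra$ and $\cM^k=\frb^{ik}D_i+\frc^k$ have
$C^{m+2}$ norms at most $K'$, and let $\phi\in H^{m+1}$. Then
$|(\phi,\cM^k\phi)_m|\le C|\phi|_m^2$. If $\alpha\ge2\mu I$ with $\mu\ge0$, then also
$$
2(\phi,\mathcal A\phi)_m+\sum_k|\cM^k\phi|_m^2+\mu|\phi|_{m+1}^2\le C|\phi|_m^2 .
$$
Here $C$ depends only on $K',\mu,m,d,d_1$.
\end{lem}

\begin{proof}
We may take $\phi\in C_0^\infty$. For $|\beta|\le m$ put $\phi_\beta=D^\beta\phi$, and
write $\sim$ for equality up to a term bounded by $C|\phi|_m^2$. Integration by parts gives
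$(\phi_\beta,\chi D_i\phi_\beta)\sim0$ for $\chi$ bounded in $C^1$. With Leibniz's rule this
proves the first claim. Let $1_q$ be the $q$th unit multi-index. In the same way,
\begin{align*}
2(\phi_\beta,D^\beta\mathcal A\phi)&\sim-2(\fra^{ij}D_i\phi_\beta,D_j\phi_\beta)
+2\sum_q\beta_q\big(\phi_\beta,(D_q\fra^{ij})D_{ij}\phi_{\beta-1_q}\big),\\
\sum_k|D^\beta\cM^k\phi|_0^2&\sim(\frb^{ik}D_i\phi_\beta,\frb^{jk}D_j\phi_\beta)
+2\sum_q\beta_q\big(\frb^{jk}D_j\phi_\beta,(D_q\frb^{ik})D_i\phi_{\beta-1_q}\big).
\end{align*}
Move $D_j$ to the other factor in the last sum, and add. The total is
$$
\sim-(\alpha^{ij}D_i\phi_\beta,D_j\phi_\beta)
+\sum_q\beta_q\big(\phi_\beta,(D_q\alpha^{ij})D_{ij}\phi_{\beta-1_q}\big).
$$
Sum over $|\beta|\le m$, and let
$E=\sum_{|\beta|\le m}(\alpha^{ij}D_i\phi_\beta,D_j\phi_\beta)$. By \eqref{oleinik} and
Young's inequality, the terms with $D_q\alpha$ contribute at most $E/2+C|\phi|_m^2$.
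It remains to note that $E/2\ge\mu(|\phi|_{m+1}^2-|\phi|_m^2)$.
\end{proof}

\subsection{A martingale bound and the process $S_n$}

\begin{lem}\label{lem mart}
Let $N_n$ be continuous local martingales with $N_n(0)=0$ and
$\langle N_n\rangle(T)=O(1)$. Then $\sup_{t\le T}|N_n|=o(\ln n)$.
\end{lem}

\begin{proof}
For an integer $j\ge1$, the supermartingales
$\exp(\pm jN_n-\frac12j^2\langle N_n\rangle)$ exceed $n^2$ with probability at most
$n^{-2}$. By the Borel--Cantelli lemma, almost surely
$\sup_{t\le T}|N_n|\le\frac j2\langle N_n\rangle(T)+\frac2j\ln n$ for all large $n$.
Since $j$ is arbitrary, the claim follows.
\end{proof}

The following fact is from \cite{GSh}.

\begin{lem}\label{lem S}
Under Assumption \ref{A1}, $\sup_{t\le T}|S_n|$ is small and $\|S_n\|(T)=o(\ln n)$.
\end{lem}

\begin{proof}
The second claim is clear. Let $R_n^{kl}(t)=\int_0^tX_n^k\,dW^l$. By Lemma \ref{lem mart},
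applied to $n^\kappa R_n^{kl}$ for each $\kappa<\gamma$, the sequence
$\sup_{t\le T}|R_n|$ is small. It\^o's formula for $X_n^kX_n^l$ and for $W^kX_n^l$ gives
\begin{align*}
S_n^{kl}+S_n^{lk}&=R_n^{kl}+R_n^{lk}-X_n^kX_n^l+X_n^k(0)X_n^l(0),\\
S_n^{kl}-S_n^{lk}&=2(A^{kl}-A_n^{kl})+R_n^{lk}-R_n^{kl}+W^lX_n^k-W^kX_n^l .
\end{align*}
All terms on the right are small, uniformly in $t$.
\end{proof}

\section{The transformed approximations}\label{sec transform}

Let Assumptions \ref{A1}--\ref{A5} hold. We write $X$ for $X_n$, and we suppress $n$ and $t$
in the notation
$$
\Phi_\theta(x)=x+\theta X^kb_n^k(x),\qquad \Phi=\Phi_1,\qquad
\rho=1+X^kc_n^k,\qquad \cT\phi=\rho\cdot(\phi\circ\Phi),
$$
where $\theta\in[0,1]$. Choose $\varepsilon_0=\varepsilon_0(K,d,d_1)>0$ such that
$|X|\le\varepsilon_0$ implies $|\rho-1|\le1/2$ and, in operator norm, $|D\Phi-I|\le1/2$. Let
$$
\tau_n=\inf\{t\geq0:|X_n(t)|\ge\varepsilon_0\}\wedge T .
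$$
Almost surely $\tau_n=T$ for all large $n$. From now on, equations and norms in time are
taken on $[0,\tau_n]$. On the event $\{\tau_n=0\}\in\cF_0$, the quantities to be estimated
are set to zero.

We first record what the chain rule says about $\cT$. We have
\begin{equation}\label{diff}
\phi\circ\Phi-\phi=X^k\Delta_k\phi,\qquad\text{where}\quad
\Delta_k\phi=b_n^{ik}\int_0^1(D_i\phi)\circ\Phi_\theta\,d\theta .
\end{equation}
Each $\Phi_\theta$ is a diffeomorphism of $\bR^d$, and the derivatives of orders
$1,\dots,m+4$ of $\Phi_\theta$ and of its inverse are bounded by $C$. Hence, for
$0\le\nu\le m+3$,
\begin{equation}\label{comp}
\begin{gathered}
|\phi\circ\Phi_\theta^{\pm1}|_\nu\le C|\phi|_\nu,\qquad
|\phi\circ\Phi_\theta-\phi|_\nu\le C|X|\,|\phi|_{\nu+1},\\
|\Delta_k\phi-b_n^{ik}D_i\phi|_\nu\le C|X|\,|\phi|_{\nu+2}.
\end{gathered}
\end{equation}
The second bound follows from the first and from \eqref{diff} with $\theta X$ in place of
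$X$, and the third follows from the second. The same bounds hold in the norms of $C^\nu$.
In particular, for the same $\nu$,
\begin{equation}\label{T}
|\cT^{\pm1}\phi|_\nu\le C|\phi|_\nu,\qquad |\cT\phi-\phi|_\nu\le C|X|\,|\phi|_{\nu+1}.
\end{equation}
Let the matrix $J$ be defined by $J^{ij}D_j\Phi^q=\delta_{iq}$. Differentiating
$\cT\phi$ we find
\begin{equation}\label{Dhat}
\hat D_i:=\cT D_i\cT^{-1}=J^{ij}\big(D_j-\rho^{-1}(D_j\rho)\big),\qquad
|\hat D_i-D_i|_{C^{m+3}}\le C|X| .
\end{equation}
Thus conjugation by $\cT$ replaces $D_i$ by $\hat D_i$ and composes the coefficients with
$\Phi$. Since $\cT(\phi_0+D_i\phi_i)=\cT\phi_0+\hat D_i\cT\phi_i$, we also get
$|\cT\phi|_{-1}\le C|\phi|_{-1}$.

For a first order operator $Z=\beta^iD_i+\zeta$ put
$\hat Z=\beta^i\hat D_i+\rho^{-1}\zeta$, so that
\begin{equation}\label{hat}
\hat Z\,\cT\phi=\rho\,\beta^i\,(D_i\phi)\circ\Phi+\zeta\cdot(\phi\circ\Phi).
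\end{equation}
Define the differential operators
\begin{align*}
Q_n&=b_n^{ik}b_n^{jk}\hat D_i\hat D_j+2\rho^{-1}c_n^kb_n^{ik}\hat D_i,\\
\cN_n^{kl}&=(\Delta_kb_n^{il})\hat D_i+(\Delta_kc_n^l)+\rho^{-1}c_n^kc_n^l+\hat M_n^{k(l)},\\
\cL_n&=\cT L_n\cT^{-1}+X^k\hat M_n^{k(0)}+\tfrac12(Q_n+\cN_n^{kk}),
\end{align*}
and the free terms
$$
\Gamma_n^{kl}=\Delta_kg_n^l+c_n^k\,(g_n^l\circ\Phi)+g_n^{k(l)},\qquad
F_n=\cT f_n+X^kg_n^{k(0)}+\tfrac12\Gamma_n^{kk}.
$$

\begin{lem}\label{lem eq}
The process $v_n=\cT u_n$ satisfies
\begin{equation}\label{eqv}
d(v_n+X^kg_n^k)=(\cL_nv_n+F_n)\,dt+(\hat M_n^kv_n+g_n^k)\,dW^k
+(\cN_n^{kl}v_n+\Gamma_n^{kl})\,dS_n^{kl}.
\end{equation}
\end{lem}

\begin{proof}
By Assumption \ref{A3},
\begin{equation}\label{dXh}
d(X^kh_n^k)=h_n^k\,dX^k+X^kh_n^{k(0)}\,dt+h_n^{k(l)}\,dB_n^{kl},
\end{equation}
where $h_n^k$ is any of $b_n^k$, $c_n^k$, $g_n^k$. The first two choices give $d\Phi$ and
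$d\rho$ for each $x$, because the coefficients are Lipschitz in $x$. Since $u_n$ has finite
variation in $t$, It\^o's formula gives
\begin{align*}
dv_n={}&\cT(du_n)+\rho\,(D_iu_n)\circ\Phi\;d\Phi^i+(u_n\circ\Phi)\,d\rho\\
&+\big\{\tfrac12\rho\,b_n^{ik}b_n^{jk}(D_{ij}u_n)\circ\Phi
+c_n^kb_n^{ik}(D_iu_n)\circ\Phi\big\}\,dt .
\end{align*}
To justify this, apply it for fixed $x$ to a spatial mollification $u_n^\varepsilon$ of
$u_n$, and integrate against a test function. Each integrand is a bounded function times
$\psi^\varepsilon\circ\Phi$, where $\psi$ is one of $u_n$, $D_iu_n$, $D_{ij}u_n$,
$L_nu_n+f_n$, $M_n^lu_n+g_n^l$. By \eqref{reg}, \eqref{comp} and dominated convergence, we
may let $\varepsilon\to0$.

By \eqref{hat} and \eqref{dXh}, the formula reads
$$
dv_n=\cT(du_n)+\hat M_n^kv_n\,dX^k+\big(X^k\hat M_n^{k(0)}+\tfrac12Q_n\big)v_n\,dt
+\hat M_n^{k(l)}v_n\,dB_n^{kl}.
$$
Add \eqref{dXh} for $g_n^k$, and insert \eqref{eqn} and $dX=dW-dW_n$. Apart from the terms
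already written with $dB_n^{kl}$, the coefficient of $dW_n^l$ is
$$
(\cT M_n^l\cT^{-1}-\hat M_n^l)v_n+\cT g_n^l-g_n^l .
$$
It contains a factor $X$. Indeed, by \eqref{diff} and $1-\rho^{-1}=\rho^{-1}X^kc_n^k$,
\begin{align*}
\cT M_n^l\cT^{-1}-\hat M_n^l
&=(b_n^{il}\circ\Phi-b_n^{il})\hat D_i+c_n^l\circ\Phi-\rho^{-1}c_n^l
=X^k\big(\cN_n^{kl}-\hat M_n^{k(l)}\big),\\
\cT g_n^l-g_n^l&=X^k\big(\Gamma_n^{kl}-g_n^{k(l)}\big).
\end{align*}
Now use $X^k\,dW_n^l=dB_n^{kl}=dS_n^{kl}+\frac12\delta_{kl}\,dt$ to obtain \eqref{eqv}.
\end{proof}

The limits of $\cN_n^{kl}$ and $\Gamma_n^{kl}$ will be
$$
\cN^{kl}=b^{jk}(D_jb^{il})D_i+b^{jk}(D_jc^l)+c^kc^l+M^{k(l)},\qquad
\Gamma^{kl}=M^kg^l+g^{k(l)} .
$$

\begin{lem}\label{lem close}
(i) The operators $\cL_n$, $\hat M_n^k$, $\cN_n^{kl}$ have $C^{m+2}$ norms at most $C$.
For almost all $(\omega,t)$, the matrix $\alpha$ of the pair $(\cL_n,\hat M_n)$ satisfies
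$\alpha\ge\frac\lambda2I$.

(ii) The following sequences are small:
\begin{gather*}
\sup_t|\cL_n-\cL|_{C^{(s-1)\vee0}},\quad
\sup_t|\hat M_n^k-M^k|_{C^{m+1}},\quad
\sup_t|\cN_n^{kl}-\cN^{kl}|_{C^m},\\
|\Gamma_n^{kl}-\Gamma^{kl}|_{\infty,m},\quad |F_n-F|_{2,s-1}.
\end{gather*}
\end{lem}

\begin{proof}
Let a bar denote the value at $X=0$, where $\cT$ is the identity, $\rho=1$, $\hat D_i=D_i$
and $\Delta_k=b_n^{ik}D_i$. By \eqref{comp} and \eqref{Dhat},
\begin{gather*}
|\cL_n-\bar\cL_n|_{C^{m+2}}+|\hat M_n^k-M_n^k|_{C^{m+2}}
+|\cN_n^{kl}-\bar\cN_n^{kl}|_{C^{m+2}}\le C|X|,\\
|\Gamma_n^{kl}-\bar\Gamma_n^{kl}|_m\le C|X|\,|g_n|_{m+2}.
\end{gather*}
The product rule gives $\bar Q_n+\bar\cN_n^{kk}=M_n^kM_n^k+M_n^{k(k)}$. So $\bar\cL_n$,
$\bar\cN_n$, $\bar\Gamma_n$ are given by the formulas for $\cL$, $\cN$, $\Gamma$, with the
data of \eqref{eqn} in place of their limits. These formulas contain at most one derivative
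of $\bb$ and $g$, and no derivatives of the other data. Hence Assumptions \ref{A4} and
\ref{A5} give the bounds in (i) and the first four claims in (ii). The last claim in (ii)
follows from \eqref{T}, the bound for $\cT$ in $H^{-1}$, the inequality $s-1\le m$, and
$$
F_n-F=\cT(f_n-f)+(\cT f-f)+X^kg_n^{k(0)}+\tfrac12(\Gamma_n^{kk}-\Gamma^{kk}).
$$
Finally, $Q_n$ and $\hat M_n^k\hat M_n^k$ have the same second order part. Therefore
$$
\alpha^{ij}\xi^i\xi^j=2(a_n^{ij}\circ\Phi)(J\xi)^i(J\xi)^j
\ge2\lambda|J\xi|^2\ge\tfrac\lambda2|\xi|^2 .\qedhere
$$
\end{proof}

\section{A rate of convergence result for It\^o equations}

Only part (i) of Lemma \ref{lem close} and the bound $\|S_n\|(T)=o(\ln n)$ are used in
this section.

\begin{thm}\label{thm stab}
Let $w_n$ be predictable processes on $[0,\tau_n]$ with $|w_n|_{\infty,m+1}<\infty$ and
\begin{equation}\label{eqw}
dw_n=(\cL_nw_n+\tilde F_n)\,dt+(\hat M_n^kw_n+\tilde G_n^k)\,dW^k
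+(\cN_n^{kl}w_n+\tilde\Gamma_n^{kl})\,dS_n^{kl}.
\end{equation}
If $|w_n(0)|_m$, $|\tilde F_n|_{2,s-1}$, $|\tilde G_n|_{2,s}$ and
$|\tilde\Gamma_n|_{\infty,m}$ are small, then so is
$|w_n|_{\infty,m}+\lambda|w_n|_{2,m+1}$.
\end{thm}

\begin{proof}
It\^o's formula for the square of the norm, obtained by mollifying in $x$, gives
\begin{align*}
d|w_n|_m^2={}&\Big\{2(w_n,\cL_nw_n+\tilde F_n)_m
+\sum_k|\hat M_n^kw_n+\tilde G_n^k|_m^2\Big\}\,dt\\
&+2(w_n,\cN_n^{kl}w_n+\tilde\Gamma_n^{kl})_m\,dS_n^{kl}+dN_n,
\end{align*}
where $dN_n=2(w_n,\hat M_n^kw_n+\tilde G_n^k)_m\,dW^k$ and $N_n(0)=0$. By duality,
$$
|(w_n,\tilde F_n)_m|+|(\hat M_n^kw_n,\tilde G_n^k)_m|
\le C|w_n|_{2m+1-s}\big(|\tilde F_n|_{s-1}+|\tilde G_n|_s\big),
$$
and $2m+1-s$ equals $m+1$ if $\lambda>0$ and $m$ if $\lambda=0$. Put
\begin{gather*}
y_n(t)=|w_n(t)|_m^2+\frac\lambda8\int_0^t|w_n|_{m+1}^2\,dt',\qquad
V_n(t)=t+\|S_n\|(t),\\
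q_n(t)=\int_0^t\big(|\tilde F_n|_{s-1}^2+|\tilde G_n|_s^2\big)\,dt'
+\int_0^t|\tilde\Gamma_n|_m^2\,d\|S_n\| .
\end{gather*}
Apply Lemma \ref{lem energy} with $\mu=\lambda/4$, its first claim also to $\cN_n^{kl}$,
and then Young's inequality. This gives
$$
dy_n\le Cy_n\,dV_n+C\,dq_n+dN_n,\qquad
d\langle N_n\rangle\le C(y_n^2\,dt+y_n\,dq_n).
$$

Fix $\kappa<\gamma$. Then $V_n(T)=o(\ln n)$ and $n^{2\kappa}q_n(\tau_n)=O(1)$.
Define $Y_n$ by
$$
Y_n(0)=n^{-2\kappa}+y_n(0),\qquad dY_n=Cy_n\,dV_n+C\,dq_n+dN_n ,
$$
so that $Y_n\ge n^{-2\kappa}+y_n$. Since the logarithm is concave, It\^o's formula yields
$$
d\ln Y_n\le C\,dV_n+Cn^{2\kappa}\,dq_n+Y_n^{-1}\,dN_n .
$$
The last term, stopped at $\tau_n$, has quadratic variation at most
$C(T+n^{2\kappa}q_n(\tau_n))=O(1)$. By Lemma \ref{lem mart},
$$
\sup_{t\le\tau_n}\ln Y_n\le\ln Y_n(0)+o(\ln n).
$$
As $Y_n(0)=O(n^{-2\kappa})$, we get $\sup_{t\le\tau_n}y_n=O(n^{-2\kappa+\varepsilon})$ for
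every $\varepsilon>0$. Since $\kappa<\gamma$ was arbitrary, the theorem is proved.
\end{proof}

\section{Proof of the main theorem}

Equation \eqref{eqv} is close to \eqref{ito}, except for its last term. The coefficient of
that term at the limit is
$$
\Psi^{kl}=\cN^{kl}u+\Gamma^{kl},
$$
which does not depend on $n$. We claim that
\begin{equation}\label{Psi}
d\Psi^{kl}=\Psi^{kl}_0\,dt+\Psi^{kl}_p\,dW^p,\qquad
|\Psi^{kl}|_{\infty,s+1}+|\Psi^{kl}_0|_{2,s-1}+|\Psi^{kl}_p|_{2,s}<\infty
\end{equation}
almost surely. Indeed, $\Psi^{kl}$ is a finite sum of products $\chi\psi$, where $\chi$ is a
polynomial in $\bb$, $D\bb$, $\bb^{(l)}$, and $\psi$ is one of $u$, $D_iu$, $g^l$,
$D_ig^l$, $g^{k(l)}$. By Assumptions \ref{A3} and \ref{A4}, each $\chi$ is bounded in
$C^{m+3}$ and has an It\^o differential with coefficients bounded in $C^s$. By the same
assumptions, together with \eqref{ito} and \eqref{reg}, each $\psi$ has the properties
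listed in \eqref{Psi}. It\^o's product rule, justified by mollifying both factors, now
gives \eqref{Psi}.

Put
$$
z_n=S_n^{kl}\Psi^{kl}-X^kg_n^k,\qquad w_n=v_n-u-z_n .
$$
By Lemma \ref{lem S}, \eqref{Psi} and Assumption \ref{A4}\,(iii), the sequence
$|z_n|_{\infty,s+1}$ is small. By \eqref{reg} and \eqref{T} we have
$|w_n|_{\infty,m+1}<\infty$. Since $S_n$ has finite variation,
\begin{align*}
d(u+S_n^{kl}\Psi^{kl})={}&(\cL u+F+S_n^{kl}\Psi_0^{kl})\,dt
+(M^pu+g^p+S_n^{kl}\Psi_p^{kl})\,dW^p\\
&+(\cN^{kl}u+\Gamma^{kl})\,dS_n^{kl}.
\end{align*}
Subtract this from \eqref{eqv} and substitute $v_n=w_n+u+z_n$. We find that $w_n$ solves
\eqref{eqw} with
\begin{align*}
\tilde F_n&=(\cL_n-\cL)u+(F_n-F)+\cL_nz_n-S_n^{kl}\Psi_0^{kl},\\
\tilde G_n^p&=(\hat M_n^p-M^p)u+(g_n^p-g^p)+\hat M_n^pz_n-S_n^{kl}\Psi_p^{kl},\\
\tilde\Gamma_n^{kl}&=(\cN_n^{kl}-\cN^{kl})u+(\Gamma_n^{kl}-\Gamma^{kl})+\cN_n^{kl}z_n,\\
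w_n(0)&=\cT(u_{n0}-u_0)+(\cT u_0-u_0)-z_n(0).
\end{align*}
Every term on the right is small in the norm required by Theorem \ref{thm stab}. For the
first two terms in each of the first three lines, this follows from
Lemma \ref{lem close}\,(ii), Assumption \ref{A5} and \eqref{reg}. For the terms with $z_n$
it follows from the smallness of $|z_n|_{\infty,s+1}$ and Lemma \ref{lem close}\,(i). For
the terms with $S_n$ it follows from Lemma \ref{lem S} and \eqref{Psi}. For the other two
terms of $w_n(0)$ it follows from \eqref{T} and Assumption \ref{A5}.

Hence $|w_n|_{\infty,m}+\lambda|w_n|_{2,m+1}$ is small. Finally,
$u_n-u=\cT^{-1}(w_n+z_n+u-\cT u)$, so by \eqref{T}
$$
|u_n-u|_\nu\le C\big(|w_n|_\nu+|z_n|_{m+1}+|X|\,|u|_{m+2}\big),\qquad \nu=m,\ m+1 .
$$
This gives the estimate of Theorem \ref{thm main} on $[0,\tau_n]$. Almost surely
$\tau_n=T$ for all but finitely many $n$, and for those $n$ the left side of the estimate is
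finite by \eqref{reg}. The theorem is proved. \qed

\end{document}
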